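\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\cc}{\mathcal C}
\newcommand{\sm}{\setminus}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{On the size of minor-universal graphs in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every proper minor-closed class $\cc$ there is a $t$ such that all $n$-vertex graphs in $\cc$ are minors of a single $K_t$-minor-free graph with $O(n^2)$ vertices. If $\cc$ omits a planar graph then the exponent can be brought arbitrarily close to~1. Otherwise $\Omega(n^{1.728})$ vertices are needed, however large $t$ is. We identify the best exponent for every class of the latter kind that can be described without vortices, including the $K_5$-minor-free and the $K_{3,3}$-minor-free graphs.

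If the graphs and their host must all embed in one surface, then quadratic size is necessary unless the surface is the sphere, the projective plane or the torus.
\end{abstract}

\section{Introduction}

A graph $U$ is \emph{minor-universal} for a class $\cc$ if every graph in $\cc$ is a minor of $U$. A large enough clique always qualifies, so the task is to find a $U$ that resembles the members of $\cc$. Diestel \& K\"uhn \cite{DK} constructed a planar graph that is minor-universal for the countable planar graphs, and asked for which other minor-closed classes this is possible. Georgakopoulos \cite{G} gave a positive answer for the graphs with no $K_5$ minor, for those with no $K_{3,3}$ minor, and for those whose components embed in a fixed orientable surface.

We treat the finite version of the problem, in which existence gives way to size. From now on all graphs are finite. Call $U$ \emph{$n$-universal} for $\cc$ if every graph in $\cc$ with at most $n$ vertices is a minor of $U$. The prototype comes from work on the grid theorem.

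\begin{theorem}[\cite{RST}]
The $2n\times 2n$ grid is $n$-universal for the planar graphs.
\end{theorem}

Gavoille \& Hilaire \cite{GH} extended this to every surface $\Sigma$, with a host that embeds in $\Sigma$ and has $O(n^2)$ vertices. Biedl et al.\ \cite{BCEMO} used nested triangles to show that no grid of subquadratic size is $n$-universal for the planar graphs. Minor-universal trees were studied in \cite{Bod,HWY,GKLPS}. For subgraphs the picture is very different: a $K_t$-minor-free graph containing all $n$-vertex planar graphs as subgraphs has exponential size \cite{BEGHRW}.

Our first result is that the quadratic bound survives in every proper minor-closed class.

\begin{theorem}\label{thm upper}
For every proper minor-closed class $\cc$ there is a $t$ such that, for every $n$, some $K_t$-minor-free graph with $O(n^2)$ vertices is $n$-universal for $\cc$.
\end{theorem}

A graph in $\cc$ is assembled from nearly embeddable pieces by clique-sums, nested to any depth. A recursive construction loses a constant factor at each level, and so tends to produce an exponent that depends on $\cc$. In Section~\ref{sec upper} we show how to avoid this.

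One might hope that increasing $t$ brings the size down to nearly linear. It does not, and the obstruction comes from trees. Let $b(n)$ be the least number of leaves of a rooted tree containing a subdivision of every rooted binary tree with $n$ leaves, and put
\[\tau:=\liminf_{n\to\infty}\frac{\log b(n)}{\log n}.\]
Gawrychowski et al.\ \cite{GKLPS} proved that $1.728\le\tau\le1.894$.

\begin{theorem}\label{thm lower}
For every $t$ there is a $c>0$ such that every $K_t$-minor-free graph that is $n$-universal for the planar graphs has at least $c\,b(\lceil cn\rceil)=\Omega(n^{1.728})$ vertices.
\end{theorem}

Define the \emph{exponent} $e(\cc)$ to be the infimum of those $\beta$ for which, for some $t$, there are $K_t$-minor-free $n$-universal graphs for $\cc$ with $O(n^\beta)$ vertices. We call $\cc$ \emph{vortex-free} if its members can be described as in the Graph Minor Structure Theorem without using vortices (see Section~\ref{sec dec}). Examples are the graphs of bounded genus, the apex graphs and, by Wagner's theorems \cite{Wag}, the $K_5$-minor-free and the $K_{3,3}$-minor-free graphs. See \cite{TW} for an excluded-minor description of this phenomenon. Our results combine as follows.

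\begin{theorem}\label{thm exp}
Let $\cc$ be a proper minor-closed class.
\begin{enumerate}
\item If $\cc$ omits a planar graph, then $e(\cc)\le1$.
\item If $\cc$ contains all planar graphs, then $\tau\le e(\cc)\le2$.
\item If $\cc$ contains all planar graphs and is vortex-free, then $e(\cc)=\tau$.
\end{enumerate}
\end{theorem}

In particular, no exponent lies strictly between $1$ and $1.728$, and $\cc$ has bounded tree-width if and only if $e(\cc)$ lies below this gap. We do not determine $e(\cc)$ when vortices are needed, and the hosts in these theorems may lie in a larger class than $\cc$.

For surfaces we can keep the host in the class. Among countable graphs the sphere is the only closed surface with a minor-universal graph, as observed by Thomassen (see \cite{DK,G}). Among finite graphs the dividing line runs elsewhere.

\begin{theorem}\label{thm surf}
Let $u_\Sigma(n)$ be the least number of vertices of a graph that embeds in the surface $\Sigma$ and is $n$-universal for the graphs embeddable in $\Sigma$. If $\Sigma$ is the sphere, the projective plane or the torus, then $u_\Sigma(n)=n^{\tau+o(1)}$. For every other surface, $u_\Sigma(n)=\Theta(n^2)$.
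\end{theorem}

The lower bounds are proved in Sections~\ref{sec surf} and~\ref{sec lower}, and the upper bounds in Sections~\ref{sec upper} and~\ref{sec tree}. Section~\ref{sec Qs} contains some open problems.

\section{Preliminaries}

\subsection{Graphs and minors}

Our terminology is that of \cite{Die}, and $|G|$ is the number of vertices of $G$. A \emph{model} of $H$ in $G$ is a family of disjoint connected \emph{branch sets} $B_v\subseteq V(G)$, $v\in V(H)$, with a $B_u$--$B_v$ edge for every $uv\in E(H)$. We write $H<G$ if there is one. A clique-sum of $K_t$-minor-free graphs is $K_t$-minor-free. Constants hidden in $O(\cdot)$ may depend on the fixed parameters $t,k,h,\Sigma,\beta,\gamma$.

\subsection{Embeddings}

Surfaces are closed and connected unless a boundary is mentioned. The \emph{Euler genus} of $\Sigma$ is $2-\chi(\Sigma)$. If $G$ is drawn in $\Sigma$, then a model of $H$ in $G$ \emph{induces} a drawing of $H$ in $\Sigma$, obtained by contracting a spanning tree of each branch set.

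A simplicial triangulation is \emph{flag} if every triangle of its graph bounds a face. The barycentric subdivision of a simplicial triangulation is flag.

\begin{lemma}\label{lem euler}
Let $H$ be a flag triangulation of $\Sigma_0$, and let $H$ also be drawn in $\Sigma$. Put $g=\chi(\Sigma_0)-\chi(\Sigma)$. Then for all but at most $12g$ edges $e$, both triangles containing $e$ bound discs that are faces in $\Sigma$. In particular, if $\Sigma=\Sigma_0$ then the two drawings are homeomorphic.
\end{lemma}
\begin{proof}
Let $|f|\ge3$ be the boundary length of a face $f$ in $\Sigma$. Euler's formula for the two drawings gives $\sum_f(|f|/3-\chi(f))=g$. A triangular disc contributes $0$ to this sum, and any other face contributes at least $|f|/12$. So all but $12g$ edges have triangular discs on both sides. These discs have distinct boundaries because $H\neq K_3$, and every edge lies in just two triangles.
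\end{proof}

\subsection{Decompositions}\label{sec dec}

Let $k\ge3$. A graph is \emph{$k$-near-embedded} if it is given as a union $G_0\cup G_1\cup\dots\cup G_q$, with $q\le k$, as follows. The \emph{surface part} $G_0$ is drawn in a surface of Euler genus at most $k$. The \emph{vortices} $G_1,\dots,G_q$ are disjoint, and are assigned disjoint closed discs. The disc of $G_i$ meets the drawing only in the vertices $x_1,\dots,x_p$ of $G_0\cap G_i$, which appear in this order on its boundary. Moreover, $G_i$ has a path-decomposition $B_1,\dots,B_p$ with $x_j\in B_j$ and $|B_j|\le k$. For every $k$ there is a $t$ such that no $k$-near-embedded graph has a $K_t$ minor \cite{JW}.

A near-embedded graph may come with \emph{cells}. These are sets $X$ of at most three vertices of $G_0$, such that we can simultaneously add to the drawing, outside the discs, a new vertex $z_X$ with neighbourhood $X$ for each cell. The empty cell is allowed. Cells and vortex bags are called \emph{sites}.

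A \emph{$k$-decomposition} of $G$ is a rooted tree-decomposition $(V_x)$, with sets $A_x\subseteq V_x$ of size at most $k$, such that for every node $x$:
\begin{itemize}
\item the adhesion set between $x$ and its parent is contained in $A_x$;
\item the torso of $V_x$ minus $A_x$, called the \emph{core} of $x$, is $k$-near-embedded;
\item for every child $y$ of $x$, the set $(V_x\cap V_y)\sm A_x$ lies in a site of the core.
\end{itemize}

We use the structure theorem of Robertson \& Seymour in the following form.

\begin{theorem}[{\cite{RS16}; see \cite[Theorem 4]{DKMW}}]\label{thm GMST}
For every $t$ there is a $k$ such that every $K_t$-minor-free graph has a $k$-decomposition.
\end{theorem}

A class is \emph{vortex-free} if, for some $k$, each of its members has a $k$-decomposition whose cores have no vortices.

\subsection{Trees}

Trees are rooted, and in a \emph{binary} tree every node has $0$ or $2$ children. Children are unordered. A tree \emph{contains} $T$ if it has a subdivision of $T$ as a subgraph, with the ancestor relation preserved. A tree witnessing $b(n)$ can be made binary without changing its leaves, and it contains all binary trees with at most $n$ leaves.

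\begin{theorem}[\cite{GKLPS}]\label{thm trees}
We have $b(n)=\Omega(n^{1.728})$ and $b(n)=O(n^{1.894})$.
\end{theorem}

For $N$ a power of two, the \emph{ruler sequence} $a_N$ is defined by $a_1=(1)$ and $a_{2N}=a_N,(2N),a_N$. It has $2N-1$ entries, fewer than $2N/s$ of which are at least $s$. We will need the following two standard facts. The first is used for universal trees in \cite{HWY,GKLPS}.

\begin{lemma}\label{lem ruler}
Every sequence of positive integers with sum at most $N$ is dominated termwise by a subsequence of $a_N$.
\end{lemma}
\begin{proof}
Send the term at which the partial sums first exceed $N/2$, if there is one, to the middle entry. Apply induction on either side.
\end{proof}

\begin{lemma}\label{lem mark}
Let $T$ be a tree with non-negative node weights of sum $w$, let $S\subseteq V(T)$, and let $s>0$. There is a set $M\supseteq S$ of at most $2(|S|+w/s)$ nodes, closed under nearest common ancestors, such that every component of $T-M$ has weight at most $s$. At most one node of $M$ has its parent in any given component.
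\end{lemma}
\begin{proof}
Repeatedly select a deepest node whose remaining subtree has weight more than $s$, and remove that subtree. Add $S$ to the selected nodes and close under nearest common ancestors, which at most doubles their number. The last assertion follows from this closure.
\end{proof}

\section{Surfaces that need quadratic hosts}\label{sec surf}

We begin with the simplest of our lower bounds. Together with the construction of \cite{GH}, it gives the second part of Theorem~\ref{thm surf}.

\begin{proposition}
If $\Sigma$ is not the sphere, the projective plane or the torus, then $u_\Sigma(n)=\Omega(n^2)$.
\end{proposition}
\begin{proof}
We first find a system $\mathcal S$ of disjoint two-sided simple closed curves, and a two-sided simple closed curve $c$, such that every image of $c$ under a homeomorphism of $\Sigma$ meets every such image of $\mathcal S$.

If $\Sigma$ is orientable, let $\mathcal S$ be a pants decomposition by non-separating curves, and let $c$ be separating and non-contractible. A curve avoiding $\mathcal S$ is contractible or isotopic to a member of $\mathcal S$, so it is not an image of $c$. If $\Sigma$ is a sphere with $g\ge2$ crosscaps, let $\mathcal S$ consist of the boundaries of $g$ disjoint M\"obius bands, and let $c$ be non-separating. Here every two-sided curve avoiding $\mathcal S$ is separating.

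Take flag triangulations $H,H'$ of $\Sigma$ with $O(n)$ vertices, such that $H$ contains $n$ disjoint parallel copies of $\mathcal S$ and $H'$ contains $n$ disjoint parallel copies of $c$. Suppose that both are minors of a graph $U$ drawn in $\Sigma$. By Lemma~\ref{lem euler}, their induced drawings are homeomorphic to the original ones. Lift each of the chosen cycles to a cycle of $U$ through its branch sets. This changes the curves only by an isotopy. Hence $U$ contains $n$ disjoint images of $\mathcal S$ and $n$ disjoint images of $c$. Each of the former shares a vertex with each of the latter, so $|U|\ge n^2$.
\end{proof}

\section{A lower bound for all $K_t$-minor-free hosts}\label{sec lower}

In this section we prove Theorem~\ref{thm lower}. We encode a binary tree by nested cycles, and turn any host for all the encodings into a universal tree.

\subsection{Nests}

Let $G$ be a connected graph with a root vertex $o$. A \emph{ring} is a non-empty connected vertex set $R$, together with a \emph{disc} $D\supseteq R$, such that $o\notin D$ and every edge leaving $D$ has an end in $R$. Note that $G[D]$ is then connected. A ring with disc $D'$ lies \emph{inside} $R$ if $D'\subseteq D\sm R$.

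Let $T$ be a binary tree with $n$ leaves. For siblings $v,v'$ of $T$, take the smaller of their numbers of descendant leaves, and round it up to a power of two, $\sigma_v=\sigma_{v'}$. Put $\ell_v=\lceil\sigma_v^{0.96}\rceil$. At most $n/s$ nodes have two children with at least $s$ leaves each, and therefore
\begin{equation}\label{eq rings}
\textstyle\sum_v\ell_v=O(n).
\end{equation}
A \emph{$T$-nest} consists of rings $R_{v,0},\dots,R_{v,2\ell_v}$ with discs $D_{v,j}$, for every non-root node $v$, each ring inside the previous one. For siblings $v,v'$ we require that $D_{v,0}\cap D_{v',0}=\emptyset$, and that $R_{v,0}$ and $R_{v',0}$ lie inside the last ring of their parent, unless that parent is the root.

\begin{lemma}\label{lem nest}
Let $G$ be a graph with a root in each component. If for every binary tree $T$ with $n\ge2$ leaves some component of $G$ has a $T$-nest, then $b(n)=O(|G|)$.
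\end{lemma}
\begin{proof}
Let $d$ denote the distance from the roots. We use the layering tree of \cite{CD}. Its nodes are the pairs $(i,Z)$ with $Z$ a component of $G[\{d\ge i\}]$, and the parent of $(i,Z)$ is the pair $(i-1,Z')$ with $Z'\supseteq Z$. The \emph{top} of $(i,Z)$ is $Z\cap\{d=i\}$. The tops partition $V(G)$, and every edge leaving $Z$ has an end in the top. Join the trees of the different components under a common root, and add a new leaf below every node.

For each power of two $\sigma$, put $\ell=\lceil\sigma^{0.96}\rceil$ and call a node \emph{$\ell$-heavy} if its top has at least $\ell$ vertices. There are at most $|G|/\ell$ such nodes. Classify them by their number of $\ell$-heavy ancestors modulo $\ell$, and \emph{select} a smallest of the $\ell$ classes. Then every downward path with $\ell$ nodes that are $\ell$-heavy contains a selected node. Below each selected node attach a tree witnessing $b(\sigma)$. Call the result $F$. By Theorem~\ref{thm trees}, its number of leaves is at most
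\[|G|+\sum_\sigma|G|\,b(\sigma)/\sigma^{1.92}=O(|G|).\]
It remains to show that $F$ contains every $T$.

Fix a $T$-nest. For a ring $R$, let $i$ be the least value of $d$ on $R$. The disc of $R$ lies in one component $Z$ of $G[\{d\ge i\}]$, and we put $\nu(R)=(i,Z)$. If $R'$ lies inside $R$, then $\nu(R')$ is a proper descendant of $\nu(R)$. Write $\nu_v=\nu(R_{v,2\ell_v})$, and let $\nu_v$ be the root of $F$ when $v$ is the root of $T$.

Call a non-root node $v$ \emph{thick} if $\nu(R_{v,j})$ is $\ell_v$-heavy for all $\ell_v\le j<2\ell_v$, and \emph{thin} otherwise. If $v$ is thick, then a node $x_v$ selected for $\sigma_v$ lies on the path through these nodes, so $x_v$ is a proper ancestor of $\nu_v$. We claim that
\begin{equation}\label{eq thin}
\text{if $v$ is thin, then the component of $\nu_v$ is contained in $D_{v,0}$.}
\end{equation}
Indeed, let $(i,Z)=\nu(R_{v,j})$ be a witness to thinness. Its top misses one of the disjoint rings $R_{v,0},\dots,R_{v,\ell_v-1}$, say $R$. Since $R$ is connected and has a vertex with $d<i$, it misses $Z$ altogether. As $Z$ is connected and meets the disc of $R$, it lies in that disc. This implies \eqref{eq thin}.

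We now show, working up from the leaves, that the subtree $T_u$ of $T$ at $u$ is contained in the subtree of $F$ at $\nu_u$. Let $v,v'$ be the children of $u$, where $T_{v'}$ has at most $\sigma_v$ leaves. It suffices to place $T_v$ and $T_{v'}$ in disjoint subtrees below $\nu_u$. We always place $T_v$ at $\nu_v$.
\begin{itemize}
\item If $v$ is thick, place $T_{v'}$ in the tree attached at $x_v$.
\item If both are thin, then $\nu_v$ and $\nu_{v'}$ are incomparable by \eqref{eq thin}. Place $T_{v'}$ at $\nu_{v'}$.
\item If $v$ is thin and $v'$ is thick, then the component of $x_{v'}$ meets $D_{v',0}$. By \eqref{eq thin}, $x_{v'}$ is not in the subtree at $\nu_v$. Place $T_{v'}$ in the tree attached at $x_{v'}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Forcing a nest}

The next three lemmas dispose of handles, of vortices, and of apex vertices and clique-sums, in this order. Fix $k$.

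\begin{lemma}\label{lem handles}
For every binary tree $T$ with $n$ leaves there is a connected planar graph $H$ with $O(n)$ vertices with the following property. If a connected rooted graph $G$ embeds in a surface of Euler genus at most $k$ and $H<G$, then $G$ has a $T$-nest.
\end{lemma}
\begin{proof}
Draw disjoint triangles in the plane, nested in the pattern of a $T$-nest, and surround them by one more triangle. Take $12k+2$ copies of this picture side by side, triangulate the sphere, and subdivide barycentrically. The result $H$ is a flag triangulation, and it has $O(n)$ vertices by \eqref{eq rings}.

Consider the drawing of $H$ induced by a model in $G$, and let $\pi$ be the map of the surface that contracts the branch sets. By Lemma~\ref{lem euler}, in at least two of the copies all triangles of $H$ bound faces. These copies occupy disjoint discs, drawn exactly as in the plane. One of the discs avoids $\pi(o)$. For each of the nested cycles $C$ in that copy, let $R$ be the union of its branch sets, and let $D$ consist of the vertices of $G$ that $\pi$ maps to the closed disc bounded by $C$. Since edges do not cross $C$, these sets form a $T$-nest.
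\end{proof}

\begin{lemma}\label{lem vortices}
For every connected planar graph $H$ there is a planar graph $H'$ with $O(|H|)$ vertices such that, whenever $H'$ is a minor of a $k$-near-embedded graph, $H$ is a minor of its surface part.
\end{lemma}
\begin{proof}
Choose $t$ so that no $(k+2)$-near-embedded graph has a $K_t$ minor, and put $p=t(t-1)$. Fix $k^2p$ points $w_i$ in the plane. For every matching $\mu$ on $p$ of these points, draw $t$ disjoint stars whose leaves are the $p$ points, with an edge of $\mu$ between every two stars. Superimpose all these drawings in general position, and turn the crossings into vertices. We obtain a planar graph $W$, depending only on $k$, such that $K_t<W+\mu$ for every such $\mu$. Form $H'$ by identifying each $w_i$ with a vertex of its own copy of $H$.

Take a model of $H'$ in a $k$-near-embedded graph. If some copy of $H$ uses no vertex of a vortex, we are done. Otherwise $kp$ copies meet the same vortex, and we can assign $p$ of them to distinct bags $B_j$ that they meet. Add a new path $y_1y_2\dots$, and join $y_j$ to all of $B_j$. The new graph is $(k+2)$-near-embedded, since we can add $y_j$ and $y_{j+1}$ to $B_j$. But disjoint subpaths of the new path join our $p$ copies in pairs. So the new graph has a minor of the form $W+\mu$, a contradiction.
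\end{proof}

\begin{lemma}\label{lem sums}
For every planar graph $H$ there is a planar graph $H'$ with $O(|H|)$ vertices such that, whenever $H'<U$, every $k$-decomposition of $U$ has a core with an $H$ minor.
\end{lemma}
\begin{proof}
Join $k+1$ disjoint copies of $H$ into a connected planar graph $H_1$. Replace each vertex of degree $d$ by a cylindrical grid with $k+1$ concentric cycles and $(k+1)d$ radial paths. Replace each edge by $k+1$ disjoint edges between outer cycles, each continuing two radial paths. This gives a planar graph $H'$. After deleting any $k$ vertices, every cylinder still has an intact cycle, and these cycles lie in one component. By Menger's theorem, any two cylinders are joined by $k+1$ disjoint paths.

Thus a model of $H'$ in $U$ yields a model of $H_1$ in which no adhesion set separates two branch sets. For each edge of the decomposition tree, at most one side contains a branch set avoiding the adhesion set. Direct the edge towards that side if there is one, and arbitrarily otherwise. Let $x$ be a sink. Every branch set meets $V_x$, and their traces on $V_x$ form a model of $H_1$ in the torso. One of the $k+1$ copies of $H$ avoids $A_x$.
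\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm lower}]
Let $U$ be $K_t$-minor-free, and take a $k$-decomposition of $U$ as in Theorem~\ref{thm GMST}. Let $G$ be the disjoint union of the surface parts of the cores of those $x$ with $|V_x|>2k$, and root its components arbitrarily. At least half of each such bag lies outside the parent bag, so $|G|\le2|U|$.

Given a binary tree $T$ with $n$ leaves, apply Lemmas~\ref{lem handles}, \ref{lem vortices} and~\ref{lem sums} in turn. This gives a planar graph with at most $Cn$ vertices, where $C$ depends only on $t$. If it is a minor of $U$, then some component of $G$ has a $T$-nest. (The graph of Lemma~\ref{lem handles} has more than $2k$ vertices, so the omitted bags play no role.) Hence, if $U$ is $Cn$-universal for the planar graphs, Lemma~\ref{lem nest} gives $b(n)=O(|U|)$.
\end{proof}

\section{Interlude: patches and their hosts}\label{sec patch}

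Both of our constructions cut a drawing into parts and find each part in a standard host. We now set up this language.

A \emph{patch} is a graph of maximum degree at most 3, drawn in a compact surface so that it meets the boundary only in vertices of degree 1, its \emph{ports}. Some pairwise non-adjacent vertices, none of them ports, may be \emph{special}. Special vertices carry positive integer weights, and all other vertices have weight 1. We write $\omega$ for weight.

Let $S_h$ be a closed disc in the plane with $h-1$ holes. Its outer boundary circle is $C_0$, and the others are $C_1,\dots,C_{h-1}$ in any order. The ports on each circle are numbered counterclockwise, starting anywhere.

A \emph{host} on $S_h$ is a graph drawn in $S_h$ with some of its vertices, the \emph{terminals}, on the boundary. They too are numbered counterclockwise on each circle. Some triangles of the host are \emph{slots}, and each slot has a \emph{capacity}, which is a power of two. A \emph{placement} maps the ports on each $C_i$ increasingly to terminals on $C_i$. The \emph{standard} placement sends port $j$ to terminal $j$. The host \emph{accommodates} the patch, with a given placement, if the patch minus its special vertices has a model such that
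\begin{itemize}
\item the branch set of each port contains its terminal, and
\item the special vertices $z$ can be assigned distinct slots, the slot of $z$ having capacity at least $\omega(z)$ and meeting the branch sets of all neighbours of $z$.
\end{itemize}

When we \emph{cut} a patch along a curve avoiding its vertices, each crossing with an edge becomes two ports. Suppose that the result is accommodated, and that the two terminals of each such pair are joined by an edge. Then the original patch is accommodated too: on each cut edge, add the branch sets of the new ports to that of a non-special end. We use this repeatedly.

The first lemma is a version with terminals of the grid construction in \cite{RST,GH}.

\begin{lemma}\label{lem grid}
There is a host $Q_N$ on the disc, with $N$ terminals and $O(N^2)$ vertices, that accommodates, with every placement, every patch that has at most $N$ vertices, none of them special.
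\end{lemma}
\begin{proof}
Let $Q_N$ be a square grid of side $O(N)$, with the terminals on its bottom row. Given a patch, add a vertex $s$ outside the disc, joined to all ports and, between the last port and the first, to one more new vertex $t$. Extend the result to a 2-connected plane graph with $st$ on the outer face.

By \cite{RT,TT}, this plane graph has a visibility representation in an $O(N)\times O(N)$ grid, with $s$ at the bottom and $t$ at the top. Vertices are disjoint horizontal segments, edges are non-overlapping vertical segments meeting only the segments of their ends, and the embedding is preserved. Deleting $s$ leaves a model of the patch in which the ports reach the bottom row in their given order, after a reflection if necessary. Use $O(N)$ further rows to link them disjointly to their terminals.
\end{proof}

\begin{lemma}\label{lem P}
For every $h$ and every power of two $N$ there is a host $P_h(N)$ on $S_h$ that accommodates, with every placement, every patch of weight at most $N$. It has $N$ terminals on each circle, $O(N^2)$ vertices and, for each $s$, $O(N/s)$ slots of capacity at least $s$.
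\end{lemma}
\begin{proof}
Choose a base point on each circle, between the last port and the first. We cut the patch along arcs $\alpha_1,\dots,\alpha_h$, one after the other. They all start on $C_0$ next to its base point, each immediately after the previous one. For $i<h$, the arc $\alpha_i$ ends at the base point of $C_i$. By following a shortest sequence of adjacent faces, we make it cross each edge of the current patch at most once. After these cuts the surface is a disc.

The last arc ends in the interior. To choose it, draw a spanning tree of the adjacency graph of the faces, add a twig ending just short of each special vertex, and walk around the resulting tree. This arc crosses each edge at most twice and passes next to every special vertex, always on the same side, which we may take to be the left. Cut along it. At the same time remove a small disc around each special vertex, so that its edges end in consecutive ports on the left bank.

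We now have a patch in a disc, with $O(N)$ vertices, none of them special. Its boundary consists of the opened circles $C_i$ and the two banks of each $\alpha_i$, in an order that does not depend on the patch. Take $Q_{N'}$ with $N'=O(N)$, and divide its terminals into blocks in this order.
\begin{itemize}
\item Each $C_i$ gets $N$ terminals.
\item For $i<h$, each bank of $\alpha_i$ gets $O(N)$ terminals. Join opposite terminals by edges.
\item The banks of $\alpha_h$ get one \emph{position} for each entry of a ruler sequence $a_{cN}$, where $c$ is a large enough power of two. A position has one terminal on the right bank and four on the left. The first of the four is joined to the terminal on the right. The other three are joined into a slot, whose capacity is the entry.
\end{itemize}
The result $P_h(N)$ is drawn in $S_h$, since we have undone the cuts. Along $\alpha_h$ we meet crossings, which we give weight 1, and special vertices. By Lemma~\ref{lem ruler} we can assign them increasing positions of sufficient capacity. Now apply Lemma~\ref{lem grid}.
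\end{proof}

To reduce other surfaces to $S_h$ we use the discrete systolic inequality: a triangulation with $m$ vertices of a surface other than the sphere has a non-contractible cycle of length $O(\sqrt m)$ \cite{AH}; see also \cite{CHM}.

\begin{lemma}\label{lem cut}
Let $G$ be a patch with $p$ ports, on a surface with Euler genus at most $k$ and at most $k$ boundary circles. There are at most $2k$ disjoint simple closed curves, crossing edges $O(\sqrt{|G|}+p)$ times in total, that cut the surface into spheres with holes.
\end{lemma}
\begin{proof}
Shrink each boundary circle to a vertex. If the resulting surface is not a sphere, extend and subdivide the drawing to a triangulation with $O(|G|)$ vertices, and take a non-contractible cycle of length $O(\sqrt{|G|})$. Push it off the vertices. Up to an additive constant, the number of crossings is at most the sum of the degrees in $G$ along the cycle, which is $O(\sqrt{|G|}+p)$. Cut along this curve and repeat. Each cut either lowers the total Euler genus or splits a component into two of positive Euler genus, so there are at most $2k$ cuts.
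\end{proof}

After applying Lemma~\ref{lem cut}, we connect the pieces by tubes avoiding the drawing, and make an empty hole if there is none. This gives a patch on $S_h$ with $h=O(1)$. Each two-sided curve has produced two circles whose ports, suitably numbered, are matched either in the same or in the opposite order. Each one-sided curve has produced one circle with $2\ell$ ports, port $j$ being matched to port $j+\ell$. The \emph{type} of the patch records $h$, and which circles are matched in which way. The number of types is bounded.

Given a type, and a host on $S_h$ with the same even number $W$ of terminals on each circle, we \emph{close up} the host. That is, we join terminal $j$ to terminal $j$, $W+1-j$ or $j+W/2$ of the matching circle, according to the three cases. The result is drawn in a surface of bounded Euler genus. If no circle has more than $W$ ports, then some placement sends matched ports to adjacent terminals.

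\section{A quadratic host for every class}\label{sec upper}

\subsection{Clique-sums}

A \emph{weighted core} is a $k$-near-embedded graph with a non-negative integer weight on each site. Its \emph{total weight} is its number of vertices plus the sum of these weights. In this section a slot may be any clique. A graph with slots \emph{accommodates} a weighted core if it has a model of the core, and the sites of positive weight can be assigned distinct slots, each with capacity at least the weight of its site and meeting the branch sets of the vertices of that site.

The following lemma says that clique-sums do not affect the exponent, provided that the hosts for the cores have few slots.

\begin{lemma}\label{lem main}
Let $1\le\gamma<\beta$. Let $\cc$ be a minor-closed class whose members have $k$-decompositions with all cores in a family $\mathcal N$. Suppose that there are $K_{t_0}$-minor-free graphs $V_N$ with slots, for $N\ge1$, such that
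\begin{enumerate}
\item $V_N$ accommodates every member of $\mathcal N$, with any weights of total at most $N$;
\item $|V_N|=O(N^\beta)$;
\item for each $s$, the number of slots of capacity at least $s$ is $O((N/s)^\gamma)$.
\end{enumerate}
Then, for some $t$, there are $K_t$-minor-free $n$-universal graphs for $\cc$ with $O(n^\beta)$ vertices.
\end{lemma}
\begin{proof}
Let $L>2k$ be a large power of two, to be chosen below, and put $\kappa=14kL$. For each power of two $n$ we construct a graph $U_n$, with a distinguished clique $K$ of size $\kappa$, that has the following property.
\begin{quote}
$(*)$\quad If $G\in\cc$ and $R\subseteq V(G)$ satisfy $|R|\le2k$ and $|G-R|\le n$, then $G$ has a model in $U_n$ in which the branch set of every vertex of $R$ meets $K$.
\end{quote}
We call the vertices of $R$ \emph{roots}.

For $n<L$, let $U_n=K$. Otherwise put $m=n/L$ and $N_j=\lceil2n/j\rceil$, and add the following to $K$.
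\begin{itemize}
\item The graphs $V_{N_1},\dots,V_{N_{6L}}$, each completely joined to $K$.
\item $6L$ copies of $U_m$, their distinguished cliques completely joined to $K$.
\item For each slot $Q$ of each $V_{N_j}$, of capacity $s$ say, one copy of $U_s$ if $s\le m$, and $3s/m$ copies of $U_m$ if $s>m$. Their distinguished cliques are completely joined to $K\cup Q$.
\end{itemize}
Then $U_n$ arises by clique-sums from graphs $V_N$ with $\kappa$ vertices added, and from cliques of size less than $2\kappa+t_0$. So it has no $K_{2\kappa+t_0}$ minor.

\medskip
To verify $(*)$, take a $k$-decomposition of $G$, with tree $T$. Assign each vertex of $G$ to the highest node whose bag contains it, and weight each node by the number of vertices assigned to it. The total is at most $2n$. By Lemma~\ref{lem mark} there is a set $M$ of at most $6L$ nodes, closed under nearest common ancestors, that contains the root of $T$ and the nodes to which $R$ is assigned, and leaves components of weight at most $m$. Call a component of $T-M$ \emph{inner} if it contains the parent of a node of $M$, and \emph{pendant} otherwise. There are at most $6L$ inner components, each attached to $M$ by two adhesion sets.

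Let $A$ be the union of $R$, the sets $A_x$ for $x\in M$, and the upper adhesion sets of the inner components. Then $|A|\le\kappa$, and we give each vertex of $A$ its own vertex of $K$. The bags of an inner component induce a subgraph of $G$, which we root at its two adhesion sets. By induction, it has a model as in $(*)$ in one of the $6L$ copies of $U_m$.

A pendant component is the subtree at a child $y$ of some $x\in M$. Charge its weight to a site of the core of $x$ containing $(V_x\cap V_y)\sm A_x$. The vertices of that core are assigned to $x$, so the total weights of the cores of $M$ sum to at most $2n$. The $j$th largest of them is therefore at most $N_j$, and we accommodate that core in $V_{N_j}$.

Consider a site $X$ of the core of $x$, whose slot has capacity $s$. If $s\le m$, put all components charged to $X$ in one group. If $s>m$, pack them greedily into at most $3s/m$ groups of weight at most $m$. The vertices assigned to a group, together with the roots $X\cup A_x$, induce a subgraph of $G$. By induction, it has a model as in $(*)$ in one of the copies attached to the slot.

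For each vertex $v$ of $G$, take the union of all the sets it has received. If $v\in A$, then $v$ is a root of every one of these subgraphs in which it occurs, so the union is connected through its vertex in $K$. If $v\notin A$ lies in the core of some $x\in M$, then it occurs elsewhere only as a root of groups at sites containing $v$, and the union is connected through their slots. Every other vertex occurs just once. Each edge of $G$ lies in a bag, so it is represented in one of the models or by an edge at $K$. This proves $(*)$.

\medskip
Finally, we show by induction that $|U_n|\le Bn^\beta$. In the following estimates, hidden constants depend on neither $B$ nor $L$. By (iii), the copies attached to the slots of $V_N$, where $N\le2n$, have
\[O\Big(B\sum_{s\le m}(N/s)^\gamma s^\beta+B\sum_{m<s=O(n)}(N/s)^\gamma\,s\,m^{\beta-1}\Big)=O\big(BN^\gamma m^{\beta-\gamma}\log L\big)\]
vertices in total, where $s$ runs over powers of two. Since $\sum_jN_j^\gamma=O(n^\gamma\log L)$ and $\sum_jN_j^\beta=O(n^\beta)$, we obtain
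\[|U_n|\le\kappa+O(n^\beta)+Bn^\beta\big(6L^{1-\beta}+O(L^{\gamma-\beta}\log^2L)\big).\]
Choose $L$ so that the last bracket is at most $1/2$, and then choose $B$ large.
\end{proof}

\subsection{Cores}\label{sec cores}

We turn a weighted core of total weight at most $N$ into a patch as follows. For every cell $X$ of positive weight, add $z_X$ to the surface part as a special vertex of that weight. Move each vertex $x_j$ slightly off its vortex disc, join it to a new port on the boundary of the disc, and remove the interior of the disc. Then split the non-special vertices of degree more than 3 into paths. By Euler's formula, the resulting patch has weight $O(N)$. Its ports correspond to the bags of the vortices.

\begin{proof}[Proof of Theorem~\ref{thm upper}]
By Theorem~\ref{thm GMST} and Lemma~\ref{lem main}, it suffices to construct $V_N$ for all $k$-near-embedded graphs, with $\beta=2$ and $\gamma=1$. We may assume that $N$ is a power of two.

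Lemma~\ref{lem cut} turns the patch of a weighted core into a patch on $S_h$ of weight at most $W$, for some power of two $W=O(N)$ with $W\ge2N$. For every type, take $P_h(W)$ and close it up. The circles that remain open correspond to vortices. In each of them place a sequence of $k$-cliques $Z_1,\dots,Z_{2N-1}$, joining $Z_i$ completely to $Z_{i+1}$ and to terminal $i$. Make $Z_i$ a slot, whose capacity is the $i$th entry of $a_N$.

Let $V_N$ be the disjoint union of these graphs over all types. Each of them is $O(1)$-near-embedded, so $V_N$ excludes a fixed clique minor. It has $O(N^2)$ vertices and $O(N/s)$ slots of capacity at least $s$.

To accommodate the core, consider a vortex with bags $B_1,\dots,B_p$, listed in the direction of the terminals. By Lemma~\ref{lem ruler} there are indices $i_1<\dots<i_p$ such that the capacity of $Z_{i_j}$ exceeds the weight of $B_j$. Map $B_j$ injectively to $Z_{i_j}$, and route the vertices of $B_j\cap B_{j+1}$ through the cliques in between. Place the port of $x_j$ at terminal $i_j$, which is adjacent to the image of $x_j$. Place the other ports so that matched ones become adjacent, and apply Lemma~\ref{lem P}. The two models combine into the one required.
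\end{proof}

Theorems~\ref{thm upper} and~\ref{thm lower} give Theorem~\ref{thm exp}(ii). For (i), a class omitting a planar graph has bounded tree-width \cite{RS5}. Its members thus have $k$-decompositions with $A_x=V_x$, so that all cores are empty. Let $V_N$ be a single vertex, forming a slot of capacity between $N$ and $2N$. Lemma~\ref{lem main} now applies with $\gamma=1$ and any $\beta>1$.

\section{Smaller hosts when there are no vortices}\label{sec tree}

In this section we complete the proofs of Theorems~\ref{thm exp} and~\ref{thm surf}. We will cut a patch along a tree of short curves, and let a universal tree decide where the parts go.

\subsection{A tree of short curves}

The next lemma combines the layering technique of \cite{LT,Bak} with the duality between congestion and fundamental cycles used in \cite{Ost}.

\begin{lemma}\label{lem cong}
Every connected plane graph $G$ of maximum degree at most 3 has a spanning tree whose fundamental cuts have $O(\sqrt{|G|})$ edges.
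\end{lemma}
\begin{proof}
The faces of the dual multigraph $D$ have length at most 3. By duality, it suffices to find a spanning tree of $D$ whose fundamental cycles have length $O(\ell)$, where $\ell=\lceil\sqrt{|D|}\rceil$. Divide $D$ into layers by the distance $d$ from a root. For some residue modulo $\ell$, the layers $i\ge1$ with that residue have at most $\ell$ vertices in total. Call these layers \emph{light}.

Let $Z$ be a component of $D[\{d\ge i\}]$. We claim that its top $Z\cap\{d=i\}$ is connected. Since $D-Z$ is connected, the edges leaving $Z$ are dual to a cycle. Consecutive ones lie on a common face, so their ends in $Z$ are equal or adjacent. These ends are exactly the vertices of the top, which proves the claim.

For each such top in a light layer, choose a spanning tree of it and one edge to the preceding layer. For every other vertex except the root, choose one edge to the preceding layer. The chosen edges form a spanning tree. Given an edge $uv$ with $d(u)\le d(v)$, let $i$ be the last light layer with $i\le d(u)$, or $0$ if there is none. The tree paths from $u$ and $v$ reach the same top in layer $i$. So the fundamental cycle of $uv$ has at most $2\ell+2$ tree edges between layers, and at most $\ell$ within layers.
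\end{proof}

Put $\delta=0.72$, and note that $\delta^2>1/2$ and $1+\delta<\tau$. A patch on $S_h$ is \emph{$m$-small} if
\begin{itemize}
\item it is connected, has a port on every circle, and has a vertex that is not a port;
\item it has at most $m^\delta$ ports, and its other vertices have total weight at most~$m$.
\end{itemize}

Let $G$ be $m$-small, where $m$ is a large power of two. Take a spanning tree as in Lemma~\ref{lem cong}. Shrink each circle $C_i$, with its ports, to a vertex $*_i$, keeping in the tree only the edge of its first port. We obtain a spanning tree $T$ of the shrunken graph, which we root at $*_0$. The other $*_i$ are leaves, and every vertex has at most two children.

A \emph{branch} is the set of descendants of a non-root vertex, including that vertex, or the empty set. A non-empty branch $Y$ and its complement are both connected. Hence there is a simple closed curve $\Gamma_Y$ around $Y$ crossing exactly the edges that leave $Y$, once each. We choose these curves disjoint, and nested as the branches are, by taking boundaries of suitably thin neighbourhoods. We allow parallel copies of each curve, and we let $\Gamma_\emptyset$ be a tiny circle meeting nothing. For branches $Y\supseteq Y'$, write $G(Y,Y')$ for the patch between $\Gamma_Y$ and $\Gamma_{Y'}$. It lies on $S_2$ if $Y\sm Y'$ contains no $*_i$.

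Give each non-port vertex $v$ the modified weight
\[\omega'(v)=\omega(v)+m^{1-\delta}\cdot(\text{number of ports adjacent to }v),\]
and put $\omega'(*_i)=0$. The total is at most $2m$. Let $r$ be the least power of two with $r\ge m^\delta$. For large $m$, every $\Gamma_Y$ crosses at most $O(\sqrt m)+m^\delta\le2r$ edges. Moreover, if $Y\ne\emptyset$ contains no $*_i$, then
\begin{equation}\label{eq small}
\omega'(Y)\le s\ \text{ and }\ r\le s\le m/16\quad\Longrightarrow\quad\text{the patch inside $\Gamma_Y$ is $s$-small.}
\end{equation}
Indeed, that patch has at most $O(\sqrt m)+sm^{\delta-1}$ ports. The first term is at most $s^\delta/2$ because $s^\delta\ge m^{\delta^2}$. The second equals $s^\delta(s/m)^{1-\delta}$, which is less than $s^\delta/2$.

\subsection{The recursive host}

Fix $\gamma$ with $\tau<\gamma<2$. Let $\|H\|$ be the least $x$ such that $H$ has at most $x$ vertices and, for each $s\ge1$, at most $x/s^\gamma$ slots of capacity at least $s$. This quantity is subadditive, and $\|P_h(W)\|=O(W^2)$.

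We combine hosts by drawing one inside a hole of another, and joining terminals with equal numbers wherever both exist. Placements are standard unless stated otherwise.

\begin{proposition}\label{prop H}
For every power of two $m$ there is a host $H_m$ on the disc that accommodates all $m$-small patches, and $\|H_m\|=O(m^\gamma)$.
\end{proposition}
\begin{proof}
Since $\gamma>\tau$ and $b$ is monotone, there is a power of two $L\ge16$ with
\begin{equation}\label{eq L}
12\,b(4L+1)\le L^\gamma.
\end{equation}
For $m$ below a large constant, let $H_m=P_1(2m)$. Otherwise we use the notation above, and put $W=8r$.

\emph{Junctions.} Let $J(s)$ be $P_4(W)$, with the first three terminals of $C_3$ joined into a slot of capacity $s$. Let $v$ be a vertex with $\omega(v)\le s$, whose branch is $Y$ and whose children have the possibly empty branches $Y_1,Y_2$. Then $J(s)$ accommodates the patch between $\Gamma_Y$, $\Gamma_{Y_1}$ and $\Gamma_{Y_2}$, with either assignment of the last two curves to $C_1,C_2$. Indeed, if $v$ is special then we replace it by a hole $C_3$ with at most three ports, and in either case the resulting patch has weight at most $W$. Similarly, $J(s)$ can \emph{pass on} the edges crossing any $\Gamma_Y$, from $C_0$ to either of $C_1,C_2$.

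\emph{Annuli.} For powers of two $s$ with $r\le s\le m/16$, we define hosts $A_s$ on $S_2$. Let $A_r=P_2(W)$. For $s>r$, let $A_s$ consist of $A_{s/2}$, $J(s)$ and $A_{s/2}$, nested in this order, with $H_s$ in the hole $C_2$ of $J(s)$. We claim that
\begin{equation}\label{eq A}
\text{$A_s$ accommodates $G(Y,Y')$ if $\omega'(Y\sm Y')\le s$ and $Y\sm Y'$ contains no $*_i$.}
\end{equation}
For $s=r$, the patch has weight at most $5r\le W$. Now let $s>r$. If $\omega'(Y\sm Y')\le s/2$, use the outer $A_{s/2}$ and pass the edges on through the rest; the case $Y=Y'$ of \eqref{eq A} allows this.

Otherwise, follow the path of $T$ from the top of $Y$ down to the parent of $Y'$, or down to any leaf if $Y'=\emptyset$. Count each vertex of this path together with the branch hanging off it. Let $v$ be the first vertex at which the accumulated modified weight exceeds $s/2$. The parts before and after $v$ have modified weight at most $s/2$ each, and go into the two copies of $A_{s/2}$. The vertex $v$ goes into $J(s)$. The branch hanging off $v$ goes into $H_s$, by \eqref{eq small}. This proves \eqref{eq A}.

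\emph{The top of the host.} Put $s=m/L$. Take a binary tree witnessing $b(4L+1)$, and add an edge above its root. Let $H_m$ be obtained by replacing each edge by $A_s$ and each node with two children by $J(m)$, nested accordingly.

Let $G$ be an $m$-small patch on the disc. By Lemma~\ref{lem mark}, applied to $T-*_0$, there is a set $M$ of at most $4L$ vertices, closed under nearest common ancestors, that leaves components of modified weight at most $s$. Cut $G$ along the three curves around each $v\in M$. The parts are arranged as a binary tree with $|M|+1$ leaves. Its internal nodes are the vertices of $M$. Its edges, including one above the root, are patches $G(Y,Y')$ as in \eqref{eq A}, with $Y'=\emptyset$ at the leaves.

The universal tree contains this tree. Put each vertex of $M$ in the junction at its image, and each $G(Y,Y')$ in the first annulus on the corresponding path. Pass edges on through the remainder of these paths, and down to the image of the root. Thus $H_m$ accommodates $G$.

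\emph{Size.} Suppose that $\|H_{m'}\|\le Bm'^\gamma$ for all $m'<m$. The host $A_s$ consists of $O(m/r)$ copies of the $P_h(W)$ and, for each $i\ge0$, at most $2^i$ copies of $H_{s/2^i}$ and of a slot of capacity $s/2^i$. As $\sum_i2^{i(1-\gamma)}<3$, we get
\begin{equation}\label{eq As}
\|A_s\|\le3(B+1)s^\gamma+O(m^{1+\delta}).
\end{equation}
The host $H_m$ uses fewer than $2b(4L+1)$ annuli $A_s$, and fewer junctions $J(m)$. By \eqref{eq L} and $1+\delta<\gamma$,
\[\|H_m\|\le\tfrac12(B+1)m^\gamma+O(m^\gamma),\]
where the hidden constant does not depend on $B$. This is at most $Bm^\gamma$ if $B$ is large.
\end{proof}

\begin{proposition}\label{prop holes}
Fix $h$ and $c$. For every $N$ there is a family of $O(1)$ hosts $H$ on $S_h$, each with $\|H\|=O(N^\gamma)$, that has the following property. Every patch with weight at most $N$ and at most $c\sqrt N$ ports is accommodated by one of them, with every placement. Each of these hosts has the same even number of terminals on every circle, at least $c\sqrt N$. If $h\le2$, then one host suffices.
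\end{proposition}
\begin{proof}
By adding $O(N)$ vertices and edges, including a port on each circle that has none, we can make the patch $m$-small for a large power of two $m=O(N)$. By increasing $m$ by a constant factor, we can also ensure that its total modified weight is at most $s:=m/16$.

Let $M$ consist of the nearest common ancestors in $T$ of pairs of distinct $*_i$ with $i\ge1$. Cutting around the vertices of $M$ as above gives a binary tree of parts whose leaves are the holes, or a single part if $h\le2$. Its edges are covered by \eqref{eq A}. For each binary tree with leaves labelled by the holes, form a host from copies of $A_s$ and $J(m)$ arranged accordingly. Add a copy of $P_2(W)$ along each boundary circle, to turn the standard placement into any other. The bound on $\|H\|$ follows from \eqref{eq As}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm exp}(iii)]
We already know that $e(\cc)\ge\tau$. Let $\tau<\gamma<\beta<2$. A weighted core with no vortices and total weight at most $N$ gives, as in Section~\ref{sec cores}, a patch of weight $O(N)$ with no ports. Lemma~\ref{lem cut} turns it into a patch on $S_h$ with $O(\sqrt N)$ ports. Let $V_N$ be the disjoint union, over all types, of the closed-up hosts of Proposition~\ref{prop holes}. Then $V_N$ has bounded Euler genus and $\|V_N\|=O(N^\gamma)$, and it accommodates the core. Lemma~\ref{lem main} gives $e(\cc)\le\beta$, and $\beta$ can be taken arbitrarily close to $\tau$.
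\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm surf}]
It remains to treat the sphere, the projective plane and the torus. The bound $u_\Sigma(n)\ge n^{\tau-o(1)}$ is a special case of Theorem~\ref{thm lower}.

For the upper bound, split the vertices of a given $n$-vertex graph to obtain a patch with $O(n)$ vertices, and apply Lemma~\ref{lem cut}. In each of the three surfaces only one type arises. The sphere needs no cut. The projective plane is cut along one curve into a disc, and the torus along one curve into an annulus. So $h\le2$, and Proposition~\ref{prop holes} provides a single host. Closing it up undoes the cut, so the result is drawn in $\Sigma$. Hence $u_\Sigma(n)=O(n^\gamma)$ for every $\gamma>\tau$.
\end{proof}

\section{Further remarks and questions}\label{sec Qs}

\subsection{Vortices}

Theorem~\ref{thm exp} leaves the exponent of the classes that need vortices in the interval $[\tau,2]$.

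\begin{conjecture}
If $t$ is large enough, then the class of $K_t$-minor-free graphs has exponent 2.
\end{conjecture}

Our reason is heuristic. In Proposition~\ref{prop H} the two children of a junction can be exchanged, because the curves $\Gamma_Y$ are closed. If these curves are replaced by arcs with both ends on a vortex, then left and right can no longer be exchanged, and one is led to universal trees for \emph{ordered} binary trees. We expect the exponent of those to exceed 2, in which case the grid-like host of Section~\ref{sec cores} would be the better one.

\subsection{Staying in the class}

The countable universal graphs of \cite{DK,G} belong to the classes they represent. Theorem~\ref{thm surf} shows that this requirement can cost a polynomial factor: the graphs embeddable in the Klein bottle have exponent $\tau$, but need $\Theta(n^2)$ vertices if the host must embed in the Klein bottle too.

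\begin{question}
Is there a $K_5$-minor-free graph with $n^{\tau+o(1)}$ vertices that is $n$-universal for the $K_5$-minor-free graphs?
\end{question}

By Theorems~\ref{thm lower} and~\ref{thm exp}, no smaller exponent is possible, and this one is approached if the host may contain larger clique minors.

\subsection{The value of $\tau$}

The lower bound of \cite{GKLPS} is the solution $1.728\ldots$ of $\zeta(x)=2$. Any improvement of either bound on $\tau$ carries over to all the classes in Theorem~\ref{thm exp}(iii).

\begin{question}
What is $\tau$? In particular, is $\zeta(\tau)<2$?
\end{question}

\end{document}
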